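\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\bF{\mathbb{F}}
\def\Fq{\mathbb{F}_q}
\def\bS{\mathbb{S}}
\def\PG{\mathrm{PG}}
\def\PGL{\mathrm{PGL}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\title{Linear systems of non-singular quadrics and commutative semifields over large finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper classifies the largest linear systems of quadrics in $\PG(n-1,q)$ without singular members, for $n$ an odd prime and $q>2n^4$. There are $(n+1)/2$ equivalence classes for $q$ odd and $(n-1)/2$ for $q$ even. It follows that Kaplansky's conjecture on division algebras over large finite fields, which is false in general, holds for commutative algebras in every prime dimension. For $q$ even a stronger result is obtained in all dimensions: if $q>2n^4$, then every $n$-dimensional commutative semifield over $\Fq$ is a field. The proofs rest on two theorems, valid without any bound on $q$, about the splitting of the associated determinantal hypersurfaces.
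\end{abstract}

\textbf{Keywords:} Linear Systems of Quadrics, Commutative Semifields, Veronese Variety, Kaplansky's Conjecture

\section{Introduction}

The quadrics defined by the non-zero members of a vector space of quadratic forms on $\Fq^n$ make up a \emph{linear system of quadrics} in $\PG(n-1,q)$. For $n=3$, the study of these systems goes back to Dickson, Wilson and Campbell. It has recently been advanced through the geometry of the Veronese surface; see \cite{AL} for the nets of conics containing a double line, and for the history. At the opposite extreme are the nets without any singular conic. These exist for all $q$ \cite{zanella}, and they form two equivalence classes for $q$ odd and one for $q\geq 4$ even \cite{CSRD}.

Such nets have two analogues in higher dimension: $n$-dimensional spaces of non-singular quadratic forms on $\Fq^n$, and $n$-dimensional spaces of non-singular symmetric $n\times n$ matrices. For $q$ odd the two notions agree. For $q$ even they give different problems, as they already do for conics \cite{AL}. The spaces of matrices correspond to non-singular tensors in $\Fq^n\otimes S^2\Fq^n$, and hence to commutative semifields, whose study was begun by Dickson \cite{dickson} in 1906.

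Kaplansky \cite{kaplansky} conjectured that a five-dimensional division algebra over a sufficiently large finite field is a field or a twisted field. The three-dimensional analogue holds for all $q$ \cite{men77}. A proof for all prime dimensions and large $q$ was published by Menichetti \cite{men96}, but Nagy and Zhou \cite{NZ} have recently constructed counterexamples. This reopens the classification in prime dimension, including the commutative case. For commutative semifields of composite dimension, classification results are available in small rank over the middle nucleus \cite{BLB,CP,CG,pepe}, and by computer for small orders \cite{LS}.

In this paper, we settle both analogues for $q>2n^4$ when $n$ is an odd prime, and the second one in every dimension when $q$ is even. Identify $\Fq^n$ with $\bF_{q^n}$, write $\Tr$ for the trace from $\bF_{q^n}$ to $\Fq$, and put
\[
\cN_s=\{\,x\mapsto \Tr(ax^{q^s+1})~:~a\in\bF_{q^n}\}.
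\]

\begin{Theorem}\label{mainA}
Let $n$ be an odd prime and $q>2n^4$. The $\PGL(n,q)$-orbits of $(n-1)$-dimensional linear systems of quadrics in $\PG(n-1,q)$ without singular members are represented, without repetition, by the systems $\cN_s$ with $0\leq s\leq (n-1)/2$ for $q$ odd, and with $1\leq s\leq (n-1)/2$ for $q$ even.
\end{Theorem}

\begin{Theorem}\label{mainB}
Let $\bS$ be a commutative semifield of dimension $n$ over a subfield $\Fq$ of its centre, and suppose that $q>2n^4$.
\begin{itemize}
\item[(i)] If $q$ is odd and $n$ is prime, then $\bS$ is a field, or is isotopic to Albert's twisted field with product $x^{q^s}y+xy^{q^s}$ on $\bF_{q^n}$, for some $1\leq s\leq (n-1)/2$.
\item[(ii)] If $q$ is even, then $\bS$ is a field, whatever the value of $n$.
\end{itemize}
\end{Theorem}

The prime field always lies in the centre. So (i) classifies all commutative semifields of order $p^n$, for primes $n$ and $p>2n^4$. The bound on $q$ is used only to find a rational point on an absolutely irreducible hypersurface. The remaining arguments, which give Theorems \ref{thm:split} and \ref{thm:irreducible}, work for all $q$. The resulting orbits are listed in Table \ref{table}.

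\begin{table}[h]
\centering
\small
\begin{tabular}{lllcl}
\toprule
Forms & $q$ & $n$ & Orbits & Representatives ($a\in\bF_{q^n}$)\\
\midrule
quadratic & odd & odd prime & $(n+1)/2$ & $\Tr(ax^{q^s+1})$, \ $0\leq s\leq (n-1)/2$\\
quadratic & even & odd prime & $(n-1)/2$ & $\Tr(ax^{q^s+1})$, \ $1\leq s\leq (n-1)/2$\\
symmetric bilinear & odd & odd prime & $(n+1)/2$ & $\Tr(a(x^{q^s}y+xy^{q^s}))$, \ $0\leq s\leq (n-1)/2$\\
symmetric bilinear & even & arbitrary & $1$ & $\Tr(axy)$\\
\bottomrule
\end{tabular}
\caption{\label{table}The $\PGL(n,q)$-orbits of $n$-dimensional vector spaces of forms on $\Fq^n$ whose non-zero members are all non-singular, for $q>2n^4$.}
\end{table}

The paper is organised in the following way. Section \ref{pre} collects definitions and some facts about forms without zeros. Section \ref{sec:split} treats the systems whose discriminant splits into linear factors, and proves Theorems \ref{mainA} and \ref{mainB}(i). Section \ref{sec:even} treats commutative semifields of even order, and proves Theorem \ref{mainB}(ii). Section \ref{comparison} relates the results to the literature and records what remains open.

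\section{Preliminaries}\label{pre}

Throughout, $n\geq 2$, and $k$ denotes an algebraic closure of $\Fq$. The \emph{Frobenius map} $\phi$ acts on polynomials over $k$ by raising their coefficients to the power $q$. A $\phi$-stable subspace of $k^n$ has a basis in $\Fq^n$. The zero locus of a form $f$ is denoted by $\cZ(f)$.

\subsection{Quadrics and their discriminants}

Let $Q$ be a quadratic form in $n$ variables, with polar form $B(x,y)=Q(x+y)-Q(x)-Q(y)$. It is \emph{singular} if $Q(x)=0$ and $B(x,\cdot)=0$ for some non-zero $x\in k^n$.

For $q$ odd, let $\Delta(Q)$ be the determinant of the matrix of $\frac12B$. For $q$ even and $n$ odd, the matrix of $B$ is alternating. Let $v$ be the vector whose $i$-th entry is the Pfaffian obtained by deleting row and column $i$. Then $B(v,\cdot)=0$, and $v\neq0$ if and only if $B$ has rank $n-1$. In this case we put $\Delta(Q)=Q(v)$.

In both cases the \emph{discriminant} $\Delta$ is a form of degree $n$ in the coefficients of $Q$. It vanishes precisely on the singular forms, and a change of coordinates multiplies it by a non-zero constant. We identify a linear system $\cN$ with its vector space of forms, and write $\Delta_\cN$ for the restriction of $\Delta$ to $\cN$. If $\cN$ has no singular member, then by the Chevalley--Warning theorem its projective dimension is at most $n-1$.

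\subsection{Semifields and the Veronese variety}\label{sec:semifields}

A \emph{presemifield} over $\Fq$ is a finite-dimensional $\Fq$-space $\bS$ with a bilinear product $\circ$ without zero divisors. It is a \emph{semifield} if it has an identity. The \emph{centre} of a semifield consists of the elements which commute and associate with all others. It is a field, over which the product is bilinear.

Two products are \emph{isotopic} if $x\circ y=C(Ax*A'y)$ for additive bijections $A,A',C$. We call them \emph{strongly isotopic over $\Fq$} if these maps are $\Fq$-linear and $A=A'$. A semifield isotopic to a field is a field. A commutative presemifield is strongly isotopic over $\Fq$ to the commutative semifield defined by $(x\circ e)*(y\circ e)=x\circ y$, for any fixed $e\neq0$.

Let $\bS$ be a commutative presemifield of dimension $n$. As $z$ runs through the dual space of $\bS$, the forms $z(x\circ y)$ make up an $n$-dimensional space of symmetric bilinear forms, whose non-zero members are non-singular. Every such space arises in this way, and two of them are congruent exactly when the products are strongly isotopic over $\Fq$.

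Geometrically, the symmetric matrices form the space $\PG(N-1,q)$, $N=n(n+1)/2$, in which the points of rank one form the \emph{Veronese variety}. Let $K\cong\PGL(n,q)$ be the group induced by congruence. The strong isotopism classes then correspond to the $K$-orbits of $(n-1)$-dimensional subspaces all of whose points have rank $n$. These subspaces are also the linear maximum symmetric rank-distance codes of minimum distance $n$, and the spread sets of the $\Fq$-linear symplectic semifield spreads \cite{CSRD,kantor,LS}.

\subsection{Forms without zeros}

Part (ii) of the next lemma is a standard argument from the theory of Frobenius splittings. The link between splittings and point counts is developed in \cite{knutson}.

\begin{Lemma}\label{lem:forms}
Let $g\in\Fq[u_1,\dots,u_n]$ be a form of degree $n$ with no non-trivial zero in $\Fq^n$.
\begin{itemize}
\item[(i)] Over $k$ we have $g=g_1\cdots g_r$, where the $g_i$ are pairwise non-proportional irreducible forms, permuted transitively by $\phi$ up to scalars. In particular $r$ divides $n$.
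\item[(ii)] If $g=hh'$ over $k$, then $(h,h')$ is a radical ideal of $k[u_1,\dots,u_n]$.
\end{itemize}
\end{Lemma}
\begin{proof}
A proper factor of $g$ over $\Fq$ would have a non-trivial zero by the Chevalley--Warning theorem. So $g$ is irreducible over the perfect field $\Fq$, and (i) follows.

Every polynomial $P$ over $k$ can be written uniquely as $\sum_\alpha P_\alpha^q u^\alpha$ with $0\leq\alpha_i<q$. Put $C(P)=P_{(q-1,\dots,q-1)}$. Then $C$ is additive and $C(a^qP)=aC(P)$. The values of $g^{q-1}$ on $\Fq^n$ add up to $-1$, whereas those of any monomial of degree $n(q-1)$ other than $(u_1\cdots u_n)^{q-1}$ add up to $0$. Hence $C(g^{q-1})$ is a non-zero constant. If $a^q=hP+h'P'$, then
\[
a\,C(g^{q-1})=C(a^qg^{q-1})=h\,C\big((h')^{q-1}P\big)+h'\,C\big(h^{q-1}P'\big).
\]
So $a^q\in(h,h')$ implies $a\in(h,h')$, which proves (ii).
\end{proof}

We end the section with an effective form of the Lang--Weil theorem, taken from Cafure and Matera \cite{CM}.

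\begin{Theorem}\label{thm:CM}
An absolutely irreducible form of degree $n\geq2$ over $\Fq$ has a non-trivial zero over $\Fq$ whenever $q>2n^4$.
\end{Theorem}
\begin{proof}
The form involves at least three variables. Set one of them equal to $1$. By \cite[Corollary 3.2]{CM}, the resulting polynomial has an absolutely irreducible restriction to some affine $\Fq$-plane as soon as $q>\frac32n^4-2n^3+\frac52n^2$. By Weil's bound \cite[(1)]{CM}, this curve has at least $q-(n-1)(n-2)\sqrt q-n-1>0$ affine rational points.
\end{proof}

\section{Linear systems with a split discriminant}\label{sec:split}

In this section $n$ is assumed to be odd if $q$ is even. We determine the systems without singular members whose discriminant is a product of linear forms over $k$. The following lemma is the main step towards Theorem \ref{thm:split}.

\begin{Lemma}\label{lem:square}
Let $Q_1,\dots,Q_n\in k[x_1,\dots,x_n]$ be quadratic forms such that
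\[
\Delta(z_1Q_1+\dots+z_nQ_n)=c\,z_1\cdots z_n,\qquad c\neq0.
\]
Then $P=Q_1\cdots Q_n$ is a square in $k[x_1,\dots,x_n]$.
\end{Lemma}
\begin{proof}
Write $Q_z=\sum z_iQ_i$. Suppose first that $q$ is odd. Let $\bF_m\subset k$ be a finite field containing all the coefficients. Let $\chi$ be its quadratic character, with $\chi(0)=0$, let $\psi$ be a non-trivial additive character, and let $G=\sum_t\chi(t)\psi(t)\neq0$ be the Gauss sum. We use the classical formulas
\[
\sum_{t\in\bF_m}\chi(t)\psi(ty)=G\chi(y),\qquad
\sum_{x\in\bF_m^n}\psi(Q(x))=G^n\chi(\Delta(Q)),
\]
which hold for all $y\in\bF_m$ and all non-singular $Q$. They give
\[
G^n\sum_{x\in\bF_m^n}\chi(P(x))
=\sum_{z\in(\bF_m^*)^n}\chi(z_1\cdots z_n)\sum_{x\in\bF_m^n}\psi(Q_z(x))
=G^n\chi(c)(m-1)^n.
\]
Thus the affine hypersurface $w^2=P(x)$ has $m^n\pm(m-1)^n$ points over $\bF_m$. If $P$ were not a square, this hypersurface would be absolutely irreducible, and would have $m^n+O(m^{n-1/2})$ points by \cite{LW}. This is a contradiction for large $m$.

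Next, suppose that $q$ is even. Let $B_i$ and $B_z$ be the polar forms of $Q_i$ and $Q_z$, and let $v=v(z)$ be the vector of Pfaffians of $B_z$, so that $\Delta=Q_z(v)$. Since $B_z(v,\cdot)=0$, we have
\[
\frac{\Delta}{z_i}=\frac{\partial\Delta}{\partial z_i}=Q_i(v)+B_z\Big(v,\frac{\partial v}{\partial z_i}\Big)=Q_i(v).
\]
The $n$ monomials $\Delta/z_i$ are algebraically independent. Hence so are the coordinates of $v(z)$. The differential of $P$ at the point $v$ is
\[
P(v)\sum_i\frac{B_i(v,\cdot)}{Q_i(v)}=\frac{P(v)}{\Delta}\,B_z(v,\cdot)=0.
\]
Therefore all partial derivatives of $P$ vanish identically. As $k$ is perfect of characteristic $2$, it follows that $P$ is a square.
\end{proof}

\begin{Theorem}\label{thm:split}
Consider the systems $\cN_s$, $0\leq s<n/2$, where $n/\gcd(n,s)$ is odd if $q$ is odd, and $\gcd(n,s)=1$ if $q$ is even. They represent, without repetition, the $\PGL(n,q)$-orbits of $(n-1)$-dimensional linear systems $\cN$ without singular members for which $\Delta_\cN$ is a product of linear forms over $k$.
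\end{Theorem}
\begin{proof}
Let $\cN$ be such a system, with $\Delta_\cN=z_1\cdots z_n$. By Lemma \ref{lem:forms}(i), $\phi$ permutes the $z_i$ transitively up to scalars. They are linearly independent, since otherwise their common kernel would contain a non-zero member of $\cN$. Let $Q_1,\dots,Q_n$ be the dual basis of $\cN\otimes k$. By Lemma \ref{lem:square}, $Q_1\cdots Q_n$ is a square. An irreducible $Q_i$ would divide this product exactly once. So each $Q_i$ is a product of two linear forms.

Define a graph, with loops allowed, whose vertices are these linear forms up to scalars, and in which the edge $Q_i$ joins its two factors. It has $n$ edges and each vertex has positive even degree, so it has at most $n$ vertices. On the other hand, the vertices span the space of all linear forms, because a common zero would be a singular point of every member of $\cN\otimes k$. Hence there are exactly $n$ vertices, they are linearly independent, and each has degree $2$.

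The graph is not bipartite. Indeed, if it were, both parts would have size $n/2$, so $q$ would be odd. Using the vertices as coordinates, the matrix of $\sum z_iQ_i$ would have the shape
\[
\begin{bmatrix}0&M(z)\\M(z)^T&0\end{bmatrix},
\]
and $\Delta_\cN$ would be a square over $k$.

Now $\phi$ acts on the graph and is transitive on its edges. If it were not transitive on the vertices, it would have two vertex orbits with every edge joining them, and the graph would be bipartite. So the vertices are $\ell_i=\phi^i(\ell_0)$, $i\in\mathbb Z/n\mathbb Z$. After scaling one coefficient of $\ell_0$ to $1$, we may assume that $\ell_0$ is defined over $\bF_{q^n}$. The edges are then the products $\ell_i\ell_{i+s}$ for a fixed $s$. They are pairwise non-proportional, so after replacing $s$ by $-s$ if necessary we have $0\leq s<n/2$.

On $\Fq^n$ we have $\ell_i(x)=\ell_0(x)^{q^i}$. As the $\ell_i$ are independent, $\ell_0$ identifies $\Fq^n$ with $\bF_{q^n}$. The members of $\cN$ are the $\phi$-fixed elements of $\cN\otimes k$, namely
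\begin{equation}\label{eqn:Ns}
\sum_i a^{q^i}\ell_i\ell_{i+s}=\Tr\big(a\,\ell_0^{\,q^s+1}\big),\qquad a\in\bF_{q^n}.
\end{equation}
Thus $\cN$ is equivalent to $\cN_s$.

The graph consists of $t=\gcd(n,s)$ cycles of length $n/t$, and $n/t$ is odd since the graph is not bipartite. If $q$ is even, each cycle contributes an alternating block of odd size to the polar form. So the polar form has rank at most $n-t$, which forces $t=1$.

Conversely, let $s$ be as in the statement, and consider $\sum z_i\ell_i\ell_{i+s}$. For $q$ odd, the block of an odd cycle or a loop has as determinant a non-zero multiple of the product of its $z_i$. For $q$ even there is a single cycle, and its Pfaffians satisfy $z_iv_iv_{i+s}=\prod_jz_j$, so that $\Delta=n\prod_jz_j=\prod_jz_j$. In both cases the discriminant of \eqref{eqn:Ns} is a non-zero multiple of $\prod_ia^{q^i}$. Hence $\cN_s$ has no singular member and its discriminant splits.

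Finally, the graph is determined by the system. An equivalence from $\cN_s$ to $\cN_{s'}$ therefore induces a graph isomorphism commuting with $\phi$, that is, a translation of $\mathbb Z/n\mathbb Z$. This gives $s'\equiv\pm s\pmod n$, and so $s'=s$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainA} and \ref{mainB}(i)]
Let $n$ be prime and $q>2n^4$, and let $\cN$ be an $(n-1)$-dimensional system without singular members. By Lemma \ref{lem:forms}(i), $\Delta_\cN$ is either absolutely irreducible or a product of linear forms. Theorem \ref{thm:CM} excludes the first case, so Theorem \ref{thm:split} applies. For $n$ odd this is Theorem \ref{mainA}.

For $\bS$ as in Theorem \ref{mainB}(i), apply this to the system of forms $z(x\circ x)$. We obtain $x\circ x=C\big((Ax)^{q^s+1}\big)$ for some $0\leq s<n/2$ and $\Fq$-linear bijections $A$ and $C$. Polarising gives an isotopism with $\bF_{q^n}$ if $s=0$, and with the twisted field otherwise.
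\end{proof}

\section{Commutative semifields of even order}\label{sec:even}

In this section $q$ is even, and $\bS$ is a commutative semifield of arbitrary dimension $n\geq2$ over $\Fq$. Fix a basis $e_1,\dots,e_n$. The square of $\sum x_ie_i$ is $\sum x_i^2(e_i\circ e_i)$, so the elements $e_i\circ e_i$ form a second basis. If $x$ and $y$ are coordinate vectors in the first basis, let $x\cdot y$ be the coordinate vector of their product in the second. We extend this symmetric bilinear map to all commutative $\Fq$-algebras. It satisfies
\[
x\cdot x=x^{(2)}:=(x_1^2,\dots,x_n^2).
\]
Let $L(u)$ be the matrix of $x\mapsto u\cdot x$, and call $g=\det L(u)$ the \emph{determinant} of $\bS$ over $\Fq$. It has no non-trivial zero in $\Fq^n$, so $g=g_1\cdots g_r$ as in Lemma \ref{lem:forms}.

Our objective is to show that $r=1$ when $\Fq$ is the whole centre of $\bS$. The first lemma reduces this to a statement about ranks.

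\begin{Lemma}\label{lem:centre}
Suppose that $r\geq2$, and that $L(y)$ has rank at most $n-2$ for every $y\in k^n$ at which two of the $g_i$ vanish. Then the centre of $\bS$ is larger than $\Fq$.
\end{Lemma}
\begin{proof}
Put $h=g_1$ and $h'=g/g_1$. The adjugate of $L$ vanishes on $\cZ(h)\cap\cZ(h')$. By Lemma \ref{lem:forms}(ii) and the Nullstellensatz, $\adj L=hP+h'P'$, where $P$ and $P'$ are matrices of forms of degrees $\deg h'-1$ and $\deg h-1$. We have $L\adj L=(\adj L)L=hh'I$, and $h,h'$ are coprime. It follows that
\[
LP'=hE,\qquad LP=h'(I-E),\qquad P'L=hE_0
\]
for constant matrices $E$ and $E_0$. Computing $LP'L$ in two ways gives $EL=LE_0$. Taking determinants in the first two equations gives $\det E=\det(I-E)=0$, so $E$ is not scalar.

The condition $EL=LE_0$ is a linear system of equations over $\Fq$. It therefore has a solution over $\Fq$ which is not a multiple of $(I,I)$. In terms of linear maps of $\bS$, it reads $E(u\circ x)=u\circ E_0(x)$. Taking $u=1$ and then $x=1$ shows that both maps are multiplication by $c=E(1)$, so $c\notin\Fq$. Thus $(u\circ x)\circ c=u\circ(x\circ c)$ for all $u,x$. By commutativity, this identity shows that $c$ associates in all three positions, so $c$ is central.
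\end{proof}

\subsection{A Galois group attached to the semifield}

From now until Theorem \ref{thm:irreducible} we assume that $r\geq2$. Let $u=(u_1,\dots,u_n)$ be a vector of indeterminates, $R=k[u_1,\dots,u_n]$, and $F$ the field of fractions of $R$. Consider the equation
\begin{equation}\label{eqn:V}
a\cdot(a+u)=0,\qquad\text{that is,}\qquad a^{(2)}=L(u)a,
\end{equation}
in the unknown vector $a$. The $R$-algebra $\mathcal B$ which it defines is free of rank $2^n$, with the square-free monomials in $a_1,\dots,a_n$ as a basis. Its Jacobian matrix is $L(u)$, so $\mathcal B$ is \'etale wherever $g\neq0$. The equation is additive in $a$. Hence its solutions over a separable closure of $F$ form an $n$-dimensional $\bF_2$-space $V$.

Let $M$ be the field generated over $F$ by the coordinates of these solutions, and let $\Gamma=\mathrm{Gal}(M/F)$, regarded as a subgroup of $\mathrm{GL}(V)$. Let $\cO$ be the integral closure of $R$ in $M$, so that $V\subset\cO^n$. For a prime ideal $\fp$ of $\cO$, and for $1\leq i\leq r$, put
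\begin{align*}
V_\fp&=\{a\in V~:~a\equiv0 \bmod \fp\},\\
\Omega_i&=\{a\in V\setminus\{0\}~:~g_i(a+u)=0,\ \operatorname{rank}L(a+u)=n-1\}.
\end{align*}

Since $g$ is square-free, its differential is non-zero at a generic point $y$ of $\cZ(g_i)$. By Jacobi's formula $dg_y(w)=\operatorname{tr}(\adj L(y)\,L(w))$, the matrix $L(y)$ has rank $n-1$ there. Hence
\[
Z_i=\{(x,y)\in k^n\times k^n~:~g_i(y)=0,\ \operatorname{rank}L(y)=n-1,\ x\cdot y=0\}
\]
is a line bundle over a dense open subset of the affine hypersurface $\cZ(g_i)$. In particular, $Z_i$ is irreducible of dimension $n$.

\begin{Lemma}\label{lem:orbits}
\begin{itemize}
\item[(i)] The sets $\Omega_1,\dots,\Omega_r$ are distinct $\Gamma$-orbits. If $a\in\Omega_i$, then $(a,a+u)$ is a generic point of $Z_i$.
\item[(ii)] Suppose that $L(u)$ has rank $n-1$ modulo $\fp$. Then every non-zero element of $V_\fp$ lies in some $\Omega_j$, and $V_\fp$ meets $\Omega_i$ whenever $g_i\in\fp$.
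\end{itemize}
\end{Lemma}
\begin{proof}
If $a\in\Omega_i$, then $(a,a+u)$ is a point of $Z_i$ of transcendence degree $n$ over $k$, and so it is generic. Conversely, let $(x,y)$ be a generic point of $Z_i$. Then $x^{(2)}=L(x+y)x$, so $x$ is integral over $k[x+y]$, and the coordinates of $x+y$ are algebraically independent. Setting $u=x+y$ makes $k(Z_i)$ a finite extension of $F$, and $\Omega_i$ is the set of conjugates of $x$ over $F$. So $\Omega_i$ is an orbit. For $a\in\Omega_i$ the point $a+u$ is generic on $\cZ(g_i)$, so $g_j(a+u)\neq0$ for $j\neq i$. This proves (i).

Let $0\neq a\in V_\fp$. The matrix $L(a+u)$ annihilates $a$ and reduces to $L(u)$ modulo $\fp$. So it has rank $n-1$, and $a$ lies in some $\Omega_j$.

Now suppose that $g_i\in\fp$, and choose $a\in\Omega_i$. The point $(0,u\bmod\fp)$ lies on $Z_i$, so it is a specialisation of $(a,a+u)$. Hence $R[a]$ has a prime ideal over $\fp\cap R$ which contains the coordinates of $a$. Choose a prime $\fp'$ of $\cO$ above it. The primes of $\cO$ over $\fp\cap R$ are conjugate, so $\fp=\gamma\fp'$ for some $\gamma\in\Gamma$. Then $\gamma a\in V_\fp\cap\Omega_i$.
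\end{proof}

The next lemma shows that only one non-zero solution of \eqref{eqn:V} vanishes at a generic point of a component of $\cZ(g)$.

\begin{Lemma}\label{lem:two}
If $\fp\cap R=(g_i)$, then $V_\fp=\{0,v\}$ for some $v\in\Omega_i$.
\end{Lemma}
\begin{proof}
Let $\kappa$ be the field of fractions of $R/(g_i)$, and let $y\in\kappa^n$ be the image of $u$. Let $x\in\kappa^n$ span the kernel of $L(y)$, and let $z$ be a linear form on $\kappa^n$ whose kernel is the image of $L(y)$. Define the symmetric bilinear form $\beta(a,b)=z(a\cdot b)$, and let $W$ be its radical.

The adjugate of $L(y)$ is a non-zero multiple of $xz$, so by Jacobi's formula $dg_y$ is a non-zero multiple of $\beta(\cdot,x)$. As $\partial$ runs through the $k$-derivations of $\kappa$, the vectors $\partial y$ fill the tangent hyperplane $\ker dg_y$. This hyperplane is thus $x^\perp$, taken with respect to $\beta$. Moreover, applying $\partial$ to $zL(y)=0$ gives
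\begin{equation}\label{eqn:der}
(\partial z)(y\cdot b)=\beta(\partial y,b)\qquad\text{for all }b\in\kappa^n.
\end{equation}

We claim that if $a\in\kappa^n$ and $\beta(a,a)=0$, then $a^{(2)}=y\cdot b$ for some $b\in\kappa^n$ with $\beta(b,b)=0$. Indeed, $z(a^{(2)})=0$, so $a^{(2)}=y\cdot b$ for some $b$. Derivations annihilate squares, so also $(\partial z)(a^{(2)})=0$ for all $\partial$. By \eqref{eqn:der}, this means that $b\in(x^\perp)^\perp=W+\kappa x$. Since $y\cdot x=0$, we may take $b\in W$, and the claim follows.

Over an algebraic closure $\bar\kappa$, define the semilinear map $\tau$ of $\bar\kappa^n$ by $\tau(b)^{(2)}=y\cdot b$. Its kernel is $\bar\kappa x$. If $\beta(x,x)=0$, then repeated use of the claim puts $x$ in the image of every power of $\tau$. This is impossible, because $\tau$ is bijective on the intersection of these images. So $z(x^{(2)})\neq0$, which says that $x$ is not in the image of $\tau$. Hence $\tau$ is bijective on its image, which has dimension $n-1$. By Lang's theorem, $\tau$ has exactly $2^{n-1}$ fixed vectors. These are the solutions of \eqref{eqn:V} modulo $\fp$.

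Each of them is the reduction of an element of $V$. To see this, note that the free $\cO$-algebra $\mathcal B\otimes_R\cO$ embeds in $\cO^V$ by evaluation at the solutions, and that $\cO^V$ is integral over it. So any homomorphism $\mathcal B\otimes_R\cO\to\bar\kappa$ extending reduction modulo $\fp$ extends further to $\cO^V$, and then factors through one coordinate. It follows that $|V_\fp|=2^n/2^{n-1}=2$. The non-zero element of $V_\fp$ lies in $\Omega_i$ by Lemma \ref{lem:orbits}(ii).
\end{proof}

\subsection{Transvections}

A \emph{transvection} of $V$ with \emph{centre} $v\neq0$ is a map $a\mapsto a+\lambda(a)v$, where $\lambda$ is a non-zero linear form with $\lambda(v)=0$. Let $\cT_i$ be the set of transvections in $\Gamma$ whose centre lies in $\Omega_i$.

\begin{Lemma}\label{lem:generate}
The group $\Gamma$ is generated by $\cT_1\cup\dots\cup\cT_r$.
\end{Lemma}
\begin{proof}
If $\gamma$ belongs to the inertia group of a prime $\fp$ over $(g_i)$, then $\gamma a-a\in V_\fp$ for all $a\in V$. By Lemma \ref{lem:two}, either $\gamma=1$ or $\gamma\in\cT_i$. It remains to show that these inertia groups generate $\Gamma$.

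The equation \eqref{eqn:V} is homogeneous in $(a,u)$. So it defines a finite cover of $\mathbb P^{n-1}_k$, which is \'etale outside $\cZ(g)$. Let $M_0$ be the field generated over $k$ by the ratios $u_j/u_1$ and $a_j/u_1$, $a\in V$. Then $M=M_0(u_1)$, with $u_1$ transcendental over $M_0$. Hence $\Gamma$ is also the Galois group of $M_0$ over $k(\mathbb P^{n-1})$, with the same inertia groups along the divisors $\cZ(g_i)$.

Consider the normalisation of $\mathbb P^{n-1}_k$ in the subfield of $M_0$ fixed by all these inertia groups. It is unramified in codimension one, and therefore \'etale by purity of the branch locus \cite[X.3.1]{SGA}. Since $\mathbb P^{n-1}_k$ is simply connected \cite[XI.1.1]{SGA}, this cover has degree one.
\end{proof}

The following fact is familiar from the theory of groups generated by transvections over $\bF_2$ (compare \cite{mcl}). We include a proof.

\begin{Lemma}\label{lem:cycle}
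Let $t_1,\dots,t_s\in\Gamma$, $s\geq2$, be transvections with centres $v_1,\dots,v_s$. Suppose that $t_j$ moves $v_{j+1}$ for all $j$, with indices taken modulo $s$. Then $v_1$ and $v_s$ lie in the same $\Gamma$-orbit.
\end{Lemma}
\begin{proof}
Write $t_j(a)=a+\lambda_j(a)v_j$, so that $\lambda_j(v_{j+1})=1$. If $s=2$, then $t_1v_2=v_1+v_2=t_2v_1$. For $s\geq3$ we use induction on $s$.

If $\lambda_1(v_3)=1$, omit $t_2$. If $\lambda_2(v_1)=\lambda_s(v_2)=1$, apply the induction hypothesis to $t_1,t_2$ and to $t_2,\dots,t_s$. In the remaining case, consider the transvection $t=t_2t_1t_2$. Its centre is $t_2v_1=v_1+\lambda_2(v_1)v_2$, and its linear form is $\lambda_1+\lambda_2$. We have
\[
(\lambda_1+\lambda_2)(v_3)=1,\qquad \lambda_s(t_2v_1)=1+\lambda_2(v_1)\lambda_s(v_2)=1.
\]
So the induction hypothesis applies to $t,t_3,\dots,t_s$, and $t_2v_1$ lies in the orbit of $v_s$.
\end{proof}

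Extend $\phi$ from $F$ to an automorphism of $M$. This is possible because \eqref{eqn:V} is defined over $\Fq(u_1,\dots,u_n)$. The extension acts linearly on $V$, normalises $\Gamma$, and permutes the orbits $\Omega_i$ transitively.

\begin{Lemma}\label{lem:fix}
If $i\neq j$, then every element of $\cT_i$ fixes $\Omega_j$ pointwise.
\end{Lemma}
\begin{proof}
Suppose not, and put $\Omega=\Omega_1\cup\dots\cup\Omega_r$. The group generated by $\Gamma$ and $\phi$ is transitive on $\Omega$ and permutes the $\Omega_i$. By conjugation, every $v\in\Omega$ is then moved by a transvection in $\Gamma$ whose centre lies in $\Omega$ but not in the $\Gamma$-orbit of $v$. Pass from $v$ to this centre, and repeat. Since $\Omega$ is finite, we obtain a cycle as in Lemma \ref{lem:cycle} in which consecutive centres always lie in different orbits, a contradiction.
\end{proof}

\subsection{Absolute irreducibility}

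We can now prove the second structure theorem of the paper.

\begin{Theorem}\label{thm:irreducible}
For every even $q$, the determinant of a commutative semifield with centre $\Fq$ is absolutely irreducible.
\end{Theorem}
\begin{proof}
Suppose that $r\geq2$. We verify the hypothesis of Lemma \ref{lem:centre}, which contradicts the assumption on the centre. So let $y\in k^n$ satisfy $g_i(y)=g_j(y)=0$ with $i\neq j$, and assume that $L(y)$ has rank $n-1$.

Let $\fp$ be a maximal ideal of $\cO$ over the point $y$. By Lemma \ref{lem:orbits}, there are $v\in V_\fp\cap\Omega_i$ and $v'\in V_\fp\cap\Omega_j$, and the non-zero vector $v+v'\in V_\fp$ lies in some $\Omega_l$. Interchanging $i$ and $j$ if necessary, we may assume that $l\neq i$. By Lemma \ref{lem:fix}, the elements of $\cT_i$ fix $v'$ and $v+v'$, and hence also $v$. By the same lemma, so do the elements of $\cT_m$ for every $m\neq i$. Lemma \ref{lem:generate} now gives $\Omega_i=\{v\}$. Applying a power of $\phi$, we also get $\Omega_j=\{v'\}$.

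The coordinates of $v$ lie in $F\cap\cO=R$. Comparing the terms of highest degree and the constant terms in $v^{(2)}=L(u)v$ shows that they are linear forms in $u$. By Lemma \ref{lem:orbits}(i), the closure of $Z_i$ is therefore an $n$-dimensional linear subspace of $k^n\times k^n$. It is stable under $(x,w)\mapsto(\mu x,w)$ for all $\mu\in k$, so it is a product $X_i\times Y_i$. Here $Y_i=\cZ(g_i)$ is a hyperplane, $\dim X_i=1$, and $X_i\cdot Y_i=0$. The same holds for $j$.

Both $X_i$ and $X_j$ lie in the kernel of $L(y)$, so they are spanned by the same vector $x\neq0$. Then $x$ annihilates $Y_i+Y_j=k^n$. In particular $x^{(2)}=x\cdot x=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}(ii)]
Let $\bS$ have dimension $n'\leq n$ over its centre $\bF_{q'}$, so that $q'\geq q>2(n')^4$. If $n'\geq2$, then by Theorems \ref{thm:irreducible} and \ref{thm:CM} the determinant of $\bS$ over $\bF_{q'}$ has a non-trivial zero, which is impossible. So $\bS$ equals its centre.
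\end{proof}

By the correspondence in Section \ref{sec:semifields}, we obtain the last two rows of Table \ref{table}.

\begin{Corollary}\label{cor:veronese}
Let $q>2n^4$. The $(n-1)$-dimensional subspaces of $\PG(N-1,q)$ all of whose points have rank $n$ form a single $K$-orbit if $q$ is even. They form exactly $(n+1)/2$ $K$-orbits if $q$ is odd and $n$ is an odd prime.
\end{Corollary}

\section{Comparison with previous work}\label{comparison}

For $n=3$, Theorem \ref{mainA} gives two classes of nets without singular conics for $q$ odd and one for $q$ even, in agreement with \cite{CSRD}. The systems $\cN_s$ are classical, and for $q$ odd they come from the field and from Albert's twisted fields \cite{albert}. What is new is that there are no others. The use of the Lang--Weil theorem to reduce the prime-dimensional problem to a norm form is due to Menichetti \cite{men96}. Apart from the explicit bound, Theorem \ref{mainB}(i) is a special case of the classification asserted there, which fails in general by \cite{NZ}. We use no result from \cite{men96}. Commutativity enters through Lemma \ref{lem:square}, and our argument does not classify the non-commutative algebras.

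For $q$ even, Capparelli and Pepe \cite{CP} and Pepe \cite{pepe} studied symplectic semifield spreads of $\PG(5,q^t)$ whose semifield has $\Fq$ in its centre. The main result of \cite{pepe} is that these spreads are Desarguesian for $q>2\cdot3^{4t}$. By Theorem \ref{mainB}(ii) and \cite{kantor}, the same conclusion holds in $\PG(2d-1,q^t)$ for every $d$, under the polynomial bound $q>2(dt)^4$. Lavrauw and Sheekey \cite{LS} found by computer that every four-dimensional commutative semifield over $\Fq$ is a field for even $q\leq8$, and our theorem gives this for even $q>512$. The theorem of Cohen and Ganley \cite{CG}, that a commutative semifield of even order and of rank at most two over its middle nucleus is a field, makes no assumption on the centre and is not implied by ours.

Some hypotheses on $q$ and $n$ are necessary. The semifields of Knuth \cite{knuth} and Kantor \cite{kantor} show that Theorem \ref{mainB}(ii) fails for $q=2$. The Coulter--Matthews semifields (see \cite{CH}) show that Theorem \ref{mainB}(i) fails for $q=3$. For odd $q$ and composite $n$ there are further families, such as those in \cite{dickson,GK}. By Theorem \ref{thm:split}, their discriminants cannot split into linear factors. Their classification remains open, as does the question whether every non-associative commutative semifield of even order has centre $\bF_2$.

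\end{document}
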